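\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Nklt}{Nklt}
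\DeclareMathOperator{\dv}{div}
\newcommand{\ev}{\mathrm{ev}}

\title{On the domination of valuations by lines on Fano cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $o\in X$ be the cone over a Fano manifold of index $r$ that is covered by lines. We prove that for every valuation $\nu$ centered at $o$ with finite log discrepancy, one ruling $\ell$ satisfies
$$\ord_\ell(g)\ge \frac{r}{A_X(\nu)}\,\nu(g)$$
for all functions $g$. In particular, for every ideal on $\A^n$, the number $n/\lct_0$ lies between the least and the greatest order of vanishing along straight lines. The proof moves a valuation along a family of curves, with a sharp bound on the log discrepancy. It also shows that non-klt loci of small degree, and centers of minimizers of a small $\delta$-invariant, are unions of lines.
\end{abstract}

\maketitle

\section{Introduction}

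We work over an algebraically closed field $k$ of characteristic $0$.

\smallskip

Log canonical thresholds and stability thresholds are infima over valuations, and much is known about when they are attained. See \cite{JM12} for graded sequences of ideals, \cite{BJ20,LXZ22} for the $\alpha$- and $\delta$-invariants, and \cite{Kim26} for the local $\delta$-invariant of a log Fano cone. These theorems say little about the position of a minimizer. A valuation at a point of $\A^n$ may be monomial only in highly nonlinear coordinates, or only after many blow-ups. This makes it hard to use the linear geometry of a variety in estimating its thresholds.

\smallskip

The aim of this paper is to show that every valuation is nevertheless controlled by a straight line, with the best possible constant. Let $V$ be a Fano manifold with $-K_V\sim rH$ for an ample Cartier divisor $H$, and let
$$X=\Spec R,\qquad R=\bigoplus_{m\ge0}H^0(V,mH),$$
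be its cone, with vertex $o$. A point $y\in V$ gives a \emph{ruling} $\ell$ of $X$. For $g=\sum_m g_m\in R$, we have $\ord_\ell(g)=\inf\{m\mid g_m(y)\ne0\}$. Our main theorem is the following.

\begin{theorem}\label{main}
Assume that $V$ is covered by rational curves of $H$-degree $1$. Let $\nu$ be a valuation centered at $o$ with $A_X(\nu)<\infty$. Then there is a ruling $\ell$ such that
$$\ord_\ell(g)\ge\frac{r}{A_X(\nu)}\,\nu(g)\qquad\text{for all }g\in R.$$
Consequently, for every nonzero ideal $\fa\subseteq\fm_o$,
$$\min_\ell\ord_\ell(\fa)\le\frac{r}{\lct_o(X;\fa)}\le\max_\ell\ord_\ell(\fa).$$
\end{theorem}

Neither $\nu$ nor $\fa$ is assumed to be invariant under the torus. Taking $V=\PP^{n-1}$ gives a statement about smooth points.

\begin{corollary}\label{smooth}
Let $\ell$ range over the lines through $0\in\A^n$.
\begin{itemize}
\item[(1)] For every nonzero ideal $\fa\subseteq\fm_0$, some $\ell$ satisfies $\ord_\ell(\fa)\ge n/\lct_0(\fa)$. In particular, if a hypersurface $(f=0)$ of degree $m$ contains $0$ but no line through $0$, then $\lct_0(f)\ge n/m$.
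\item[(2)] Let $k=\mathbb C$, and let $\varphi\not\equiv-\infty$ be plurisubharmonic near $0$, with complex singularity exponent $c_0(\varphi)$. Then the Lelong numbers at $0$ of the restrictions $\varphi|_\ell$ have supremum at least $n/c_0(\varphi)$.
\end{itemize}
\end{corollary}

The opposite bound, by the order on a general line, is Skoda's inequality \cite{Sko72}. For an ideal of finite colength, the existence of an \emph{arc} of order at least $n/\lct_0(\fa)$ is elementary; the point is that the arc can be taken to be a line. Degree bounds for homogeneous ideals were obtained in \cite{dFEM03}.

\smallskip

Theorem \ref{main} is a special case of a result on arbitrary families of polynomial curves (see Definition \ref{family}).

\begin{theorem}\label{general}
Let $X=\Spec R$ be a klt affine variety of dimension $n$, and let $M$ be a covering family of polynomial curves of dimension $n+q$, with $q\ge1$. Let $\nu$ be a valuation centered at a closed point $x$ with $A_X(\nu)<\infty$. Then there is a nonconstant $\gamma\in M$ such that $\gamma(0)=x$ and
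$$\ord_0(\gamma^*g)\ge\frac{q}{A_X(\nu)}\,\nu(g)\qquad\text{for all }g\in R.$$
\end{theorem}

The proof applies to valuations with any center, and has global consequences.

\begin{theorem}\label{global}
Let $V\subseteq\PP^N$ be a smooth projective variety with hyperplane class $H$. Let $\cH$ be an irreducible component of its Fano scheme of lines whose members cover $V$, and put $r=-K_V\cdot\ell$ for $\ell\in\cH$.
\begin{itemize}
\item[(1)] If $0\le D\sim_\Q cH$ with $c<r-1$, then $\Nklt(V,D)$ is a union of lines of $\cH$.
\item[(2)] If $\delta(V;H)<r-1$, then the center of every divisorial minimizer of $\delta(V;H)$ is a union of lines of $\cH$.
\item[(3)] Assume that any two points of $V$ are joined by a chain of lines of $\cH$, and that the evaluation map from the universal line over $\cH$ to $V$ is equidimensional. Then $\alpha(V;H)=1$.
\end{itemize}
\end{theorem}

For example, the non-klt locus of an effective $\Q$-divisor of degree less than $n$ on $\PP^n$ is a union of lines, and the bound $n$ is sharp. If $-K_V\sim rH$, then (2) applies whenever $\delta(V)<1-1/r$; a divisorial minimizer then exists by \cite{LXZ22}.

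\smallskip

The closest earlier results known to us are the following. Fujino and Hashizume \cite{FH23} show that if $-(K_V+D)$ is ample and $\Nklt(V,D)$ is finite and nonempty, then some rational curve $C$ meeting it has $-(K_V+D)\cdot C\le1$. This excludes isolated non-klt points of the kind they treat, but the curve is not taken from a given family. Hwang \cite{Hwa07} bounds log canonical thresholds on Fano manifolds of Picard number one, away from an exceptional locus, by propagating singularities along free rational curves. The idea of such propagation goes back to Nadel \cite{Nad91}. Part (3) is a variant of Hwang's bound that allows non-free lines.

\smallskip

Our approach is as follows. We regard $\nu$ as a small non-Archimedean polydisc, and take a curve of $M$ that is as general as possible among those having a disc inside it. We then enlarge this disc until the curve becomes visible on $X$. The pull-back of a volume form is a polynomial in the parameter of the curve, and a dimension count forces its reduction to have degree at least $q$. Hence the log discrepancy drops at rate at least $q$ as the disc grows. The weight of a differential form that we use is that of \cite{MN15,Tem16}.

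\smallskip

These results restrict destabilizing valuations, but they do not establish K-stability for any new family. In particular, we do not settle the conjecture that smooth Fano complete intersections are K-polystable \cite{CDG26}. The hypothesis in Theorem \ref{main} also matters: the statement fails for the Reeb orbits of an arbitrary log Fano cone (Example \ref{weighted}).

\smallskip

Section \ref{2} collects the preliminaries, Section \ref{3} contains the proofs, and Section \ref{4} gives examples and two questions.

\section{Preliminaries}\label{2}

Varieties are integral. We use the following conventions.
\begin{itemize}
\item A \emph{divisorial valuation} is a positive multiple of $\ord_E$ for a prime divisor $E$ over $X$. The restriction of a divisorial valuation to a finitely generated subfield is divisorial or trivial \cite[Lemma 4.1]{BHJ17}.
\item $A_X$ denotes the log discrepancy. The trivial valuation has $A_X=0$.
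\item For klt $X$ and $\fa\subseteq\fm_x$, the threshold $\lct_x(X;\fa)$ is the infimum of $A_X(\nu)/\nu(\fa)$ over the valuations centered at $x$. Divisorial ones suffice, and the infimum is attained by one of them if $\fa$ is $\fm_x$-primary.
\item For $H$ ample on $V$, we let $S(\nu)$ be the limit, as $m\to\infty$, of the largest average of $\nu(s)/m$ over a basis of $H^0(V,mH)$. Then $\delta(V;H)=\inf_\nu A_V(\nu)/S(\nu)$ \cite{BJ20}. Also, $\alpha(V;H)$ is the infimum of $\lct(V;D)$ over $0\le D\sim_\Q H$.
\end{itemize}

\subsection{Families of polynomial curves}

Let $X=\Spec R$ be a closed subvariety of an affine space. The maps $\gamma:\A^1\to X$ whose coordinates have degree at most $e$ form an affine scheme. The group $\mathbb G_m$ acts on it by rescaling the parameter $\e$.

\begin{definition}\label{family}
A \emph{covering family of polynomial curves} is a closed $\mathbb G_m$-invariant subvariety $M$ of this scheme, for some $e$, such that $\gamma\mapsto\gamma(0)$ is dominant and a general member has image in $X_{\mathrm{reg}}$.
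\end{definition}

Let $\ev:M\times\A^1\to X$ be the evaluation map. For $g\in R$, write
$$\ev^*g=\sum_jg^{(j)}\e^j,\qquad g^{(j)}\in k[M].$$
We view $R$ as a subring of $k[M]$ through $g\mapsto g^{(0)}$. Since $M$ is closed and invariant, it contains the constant curves. They give a retraction $k[M]\to R$ that kills every $g^{(j)}$ with $j\ge1$.

\subsection{Weights of differential forms}

Let $\pi$ be an indeterminate, and let $F$ be a finitely generated extension of $k(\pi)$ of transcendence degree $N$. We say that a valuation $w$ of $F/k$ is \emph{maximal} if $w(\pi)=1$ and its residue field $\kappa(w)$ has transcendence degree $N$ over $k$. Such a valuation is divisorial, with rational values.

Lift a transcendence basis of $\kappa(w)$ to $t_1,\dots,t_N\in\cO_w$. Then the $dt_i$ form a basis of $\Omega_F:=\Omega_{F/k(\pi)}$. For a tensor $\eta$ built from $\Omega_F$, let $w(\eta)$ be the least value of its coefficients in this basis. If $w(\eta)\ge0$, then $\eta$ has a reduction $\bar\eta$, a tensor built from $\Omega_{\kappa(w)/k}$.

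\begin{lemma}\label{derivative}
We have $w(dg)\ge w(g)$ for $g\in F$, and $\overline{dg}=d\bar g$ for $g\in\cO_w$. In particular, $w(\eta)$ and $\bar\eta$ do not depend on the $t_i$.
\end{lemma}

\begin{proof}
The restriction of $w$ to $k(\pi,t_1,\dots,t_N)$ is the Gauss valuation, for which this is clear. After adjoining a root of $\pi$, the extension $F$ is unramified at $w$, by Abhyankar's lemma. The derivations $\partial/\partial t_i$ then preserve $\cO_w$ and kill a uniformizer.
\end{proof}

For a rational number $s\ge0$ and tensors $\eta_j$ of the same type, put
$$w_s\Big(\sum_j\eta_j\e^j\Big):=\min_j\big(w(\eta_j)-js\big).$$
This defines a divisorial valuation of $F(\e)$, and a weight on tensors over $F(\e)$. We let $d$ act with $\e$ held constant. Lemma \ref{derivative} gives
\begin{equation}\label{dlog}
w_s(dg/g)\ge0\qquad\text{for }g\in F(\e)^\times.
\end{equation}

Now let $X$ be klt of dimension $n$, let $mK_X$ be Cartier, and let $0\ne\sigma\in H^0(X,mK_X)$. Let $u$ be a divisorial or trivial valuation centered on $X$. Using local coordinates on a model that carries the divisor, we can write
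\begin{equation}\label{logform}
\sigma=h\Big(\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}\Big)^{\otimes m},\qquad u(h)=mA_X(u)+u(\dv\sigma).
\end{equation}

For $\nu=\ord_E$, let $\tilde\nu$ be the Gauss extension of $\nu$ to $k(X)(\pi)$ with $\tilde\nu(\pi)=1$. It is maximal. In \eqref{logform}, we may take $z_1$ to be an equation of $E$, and the other $z_i$ to be units with algebraically independent residues. Taking $z_1/\pi,z_2,\dots,z_n$ as the $t_i$ shows that
\begin{equation}\label{weightA}
\tilde\nu(\sigma)=mA_X(\nu)+\nu(\dv\sigma).
\end{equation}

\subsection{Polynomial subspaces}

The next lemma is the classical bound for minimal polynomial bases. We include the proof.

\begin{lemma}\label{plucker}
Let $W$ be a vector space of dimension $n+q$ over a field $\kappa$. Let $P\subseteq W\otimes\kappa(\e)$ be a subspace of dimension $n$, and suppose that the coefficients of the vectors in $P\cap W[\e]$ span $W$. Then every nonzero polynomial tensor in the line $(\wedge^nP)^{\otimes m}$ has degree at least $mq$.
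\end{lemma}

\begin{proof}
The subspace $P$ is the generic fiber of a subbundle $\bigoplus_{i=1}^n\cO(-e_i)$ of $W\otimes\cO_{\PP^1}$. Thus $P\cap W[\e]$ has a $\kappa[\e]$-basis $p_1,\dots,p_n$ with $\deg p_i=e_i$. The coefficients of the $p_i$ span $W$, so $\sum_i(e_i+1)\ge n+q$.

The vector $p=p_1\wedge\dots\wedge p_n$ has degree $\sum_ie_i\ge q$ and no zero on $\A^1$. Hence every polynomial tensor in $(\wedge^nP)^{\otimes m}$ is a polynomial multiple of $p^{\otimes m}$.
\end{proof}

\section{Proof of the Main Theorem}\label{3}

\subsection{Moving a valuation along curves}

In this subsection, $X=\Spec R$ is klt of dimension $n$, and $M$ is a covering family of polynomial curves of dimension $n+q$, with $q\ge1$. We fix $\nu=\ord_E$ with center $Z\subsetneq X$, and put $F=k(M)(\pi)$.

The ring $\cO_{\tilde\nu}$ is the localization at $(\pi)$ of the extended Rees algebra
$$\bigoplus_{\lambda\in\mathbb Z}\{g\in R\mid\nu(g)\ge\lambda\}\,\pi^{-\lambda},$$
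and it is essentially of finite type over $k$. We may therefore choose nonzero generators $g_1,\dots,g_p$ of the $k$-algebra $R$ such that $\cO_{\tilde\nu}$ is a localization of
$$C:=k[\pi,T_1,\dots,T_p],\qquad T_l:=g_l/\pi^{\nu(g_l)}.$$
Write $\ev^*T_l=\sum_j\tau_{l,j}\e^j$, so that $\tau_{l,0}=T_l$.

\begin{definition}
A \emph{lift} of $\nu$ is a maximal valuation $w$ of $F$ that extends $\tilde\nu$ and satisfies $w(\tau_{l,j})\ge0$ for all $l,j$. For a lift $w$, we put
$$q(w):=\trdeg_kk(\bar\tau_{l,j})-n,\qquad a(w):=\min_{l,\ j\ge1}\frac{w(g_l^{(j)})}{j}\in\Q_{\ge0}.$$
\end{definition}

\begin{lemma}\label{exists}
There is a lift $w$ with $q(w)=q$.
\end{lemma}

\begin{proof}
Let $B=\cO_{\tilde\nu}[\tau_{l,j}]\subseteq F$. Its fraction field is $F$. The constant curves give a retraction $B\to\cO_{\tilde\nu}$, so $\pi$ is not a unit of $B$.

Let $\mathfrak P$ be a minimal prime over $\pi B$. It has height one. By the dimension formula, its residue field has transcendence degree $q$ over $\kappa(\tilde\nu)$, and hence $n+q$ over $k$. This residue field is generated by the $\bar\tau_{l,j}$, because $\kappa(\tilde\nu)=k(\bar T_1,\dots,\bar T_p)$. Any valuation of $F$ dominating $B_{\mathfrak P}$, normalized by $w(\pi)=1$, is as required.
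\end{proof}

The next proposition is the main step.

\begin{proposition}\label{move}
Let $w$ be a lift of $\nu$. Put $a=a(w)$, and define a valuation of $k(X)$ by $u(g):=w_a(\ev^*g)$. Then the following hold.
\begin{itemize}
\item[(1)] We have $w_0(\ev^*g)=\nu(g)$ for all $g\in R$. In particular, $\nu(g)\le u(g)+a\deg_\e(\ev^*g)$.
\item[(2)] The valuation $u$ is divisorial or trivial, is centered on $X$, and satisfies
$$A_X(u)\le A_X(\nu)-q(w)\,a.$$
\item[(3)] There are a field extension $\kappa'/k$ and a nonconstant $\gamma_0\in M(\kappa')$ such that $\gamma_0(0)$ lies over the generic point of $Z$, and the image of $\gamma_0$ lies in the center of $u$.
\item[(4)] If $a=0$, then the image of $\gamma_0$ lies in $Z$. If $a>0$, then $\ord_0(\gamma_0^*g)\ge\nu(g)/a$ for all $g\in R$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1.} We prove (1). The valuation $w_0\circ\ev^*$ of $k(X)(\pi)$ is nonnegative on $C$. Let $\mathfrak q$ be its center on $C$, and let $\mathfrak p$ be the center of $\tilde\nu$. Setting $\e=0$ shows that $\mathfrak q\subseteq\mathfrak p$. Since $\pi\in\mathfrak q$ and $C_{\mathfrak p}=\cO_{\tilde\nu}$ is a discrete valuation ring, we get $\mathfrak q=\mathfrak p$. Both valuations take the value $1$ on $\pi$, so
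\begin{equation}\label{same}
w_0\circ\ev^*=\tilde\nu.
\end{equation}
This gives the first assertion, and the second follows from the definition of $w_a$.

\smallskip

\noindent\textbf{Step 2.} We bound a degree from below. Let $\kappa=\kappa(w)$ and
$$\bar T_l(\e):=\sum_j\bar\tau_{l,j}\e^j\in\kappa[\e].$$
After renumbering, $\bar T_1(0),\dots,\bar T_n(0)$ are algebraically independent over $k$. Then the vectors $d\bar T_1(\e),\dots,d\bar T_n(\e)\in\Omega_{\kappa/k}[\e]$ are linearly independent over $\kappa(\e)$, because they are so at $\e=0$. Let $P$ be their span.

By \eqref{same}, the $\bar T_l(\e)$ generate a field of transcendence degree $n$ over $k$. So each of them is algebraic over $k(\bar T_1(\e),\dots,\bar T_n(\e))$. Differentiating its minimal equation gives $d\bar T_l(\e)\in P$ for every $l$.

The coefficients of the vectors $d\bar T_l(\e)$ are the $d\bar\tau_{l,j}$. As the characteristic is zero, these span a space $W$ of dimension $n+q(w)$. By Lemma \ref{plucker}, every nonzero polynomial tensor in $(\wedge^nP)^{\otimes m}$ has degree at least $m\,q(w)$.

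\smallskip

\noindent\textbf{Step 3.} We prove (2). By the definition of $a$, we have $u(g_l)\ge0$ for all $l$, so $u$ is centered on $X$. It is a restriction of the divisorial valuation $w_a$, so it is divisorial or trivial.

Choose $m$ with $mK_X$ Cartier, and $\sigma\in H^0(X,mK_X)$ that generates $\cO_X(mK_X)$ at the generic point of $Z$. The generic curve of $M$ lies in $X_{\mathrm{reg}}$. Hence the pull-back of $\sigma$, with $\e$ held constant, is a polynomial:
$$\ev^*\sigma=\sum_j\sigma_j\e^j,\qquad\sigma_j\in(\wedge^n\Omega_F)^{\otimes m}.$$
By \eqref{weightA}, we can write
$$\sigma=h\,(dT_1\wedge\dots\wedge dT_n)^{\otimes m},\qquad\tilde\nu(h)=mA_X(\nu).$$
By \eqref{same} and Lemma \ref{derivative}, the polynomial $\pi^{-mA_X(\nu)}\ev^*\sigma$ has integral coefficients, and its reduction is a nonzero element of $(\wedge^nP)^{\otimes m}$. Step 2 now gives an index $j\ge m\,q(w)$ with $w(\sigma_j)=mA_X(\nu)$. Therefore
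$$w_a(\ev^*\sigma)\le mA_X(\nu)-m\,q(w)\,a.$$
On the other hand, \eqref{logform} for $u$, together with \eqref{dlog}, gives
$$w_a(\ev^*\sigma)\ge mA_X(u)+u(\dv\sigma)\ge mA_X(u).$$
This proves (2).

\smallskip

\noindent\textbf{Step 4.} We prove (3) and (4). Adjoin $\pi^a$ to $F$ and extend $w$. Let $\cO'$ be the valuation ring and $\kappa'$ its residue field. If $\gamma$ is the generic curve of $M$, then $\gamma(\pi^{-a}\e)$ is an $\cO'$-point of $M$, by the definition of $a$. Let $\gamma_0$ be its reduction. It is nonconstant, since the minimum defining $a$ is attained. The point $\gamma_0(0)$ lies over the center of $\nu$, and $\gamma_0^*g=0$ exactly when $u(g)>0$. This proves (3).

The coefficient of $\e^j$ in $\gamma_0^*g$ is the residue of $\pi^{-ja}g^{(j)}$. By (1), we have $w(g^{(j)})\ge\nu(g)$, so this coefficient vanishes whenever $ja<\nu(g)$. This proves (4).
\end{proof}

\subsection{Proof of the local statements}

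\begin{proof}[Proof of Theorem \ref{general}]
\textbf{Step 1.} Suppose that $\nu$ is divisorial. We may assume $\nu=\ord_E$. Take $w$ as in Lemma \ref{exists}. Since $\gamma_0$ is nonconstant, its image does not lie in $Z=\{x\}$. So $a>0$ by Proposition \ref{move}(4). Since $X$ is klt, Proposition \ref{move}(2) gives $qa\le A_X(\nu)$. Thus
$$\ord_0(\gamma_0^*g)\ge\frac{\nu(g)}{a}\ge\frac{q}{A_X(\nu)}\,\nu(g)\qquad\text{for all }g\in R.$$
These inequalities and the condition $\gamma(0)=x$ define a closed subset of $M$ over $k$. It has a nonconstant $\kappa'$-point, and hence a nonconstant $k$-point.

\smallskip

\noindent\textbf{Step 2.} Let $\nu$ be arbitrary, and put $\fa_i=\{g\mid\nu(g)\ge i\}$. This ideal is $\fm_x$-primary, and $\lct_x(X;\fa_i)\le A_X(\nu)/i$. Apply Step 1 to a divisor computing this threshold. We obtain a nonconstant $\gamma_i\in M$ with $\gamma_i(0)=x$ and $\ord_0(\gamma_i^*\fa_i)\ge qi/A_X(\nu)$.

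For $0\ne g\in\fm_x$, we have $g^{\lceil i/\nu(g)\rceil}\in\fa_i$. Hence
$$\ord_0(\gamma_i^*g)\ge\frac{q}{A_X(\nu)}\cdot\frac{i}{\lceil i/\nu(g)\rceil}.$$
The right side tends to $q\nu(g)/A_X(\nu)$, and the left side is an integer or $\infty$. So, for any finite set of functions, $\gamma_i$ satisfies the required inequalities when $i\gg0$. The inequalities are closed conditions on $M$. By the Noetherian property, finitely many of them imply all the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The cone $X$ is klt. Take an irreducible component of $\mathrm{Hom}(\PP^1,V)$ whose general member $f$ is a free curve of $H$-degree $1$. It has dimension $\dim V+r$ \cite[II.3]{Kol96}.

Each isomorphism $f^*\cO_V(H)\cong\cO(1)$ gives a graded homomorphism $\phi:R\to k[s,t]$. Setting $(s,t)=(1,\e)$ gives a polynomial curve in $X\setminus\{o\}$. Let $M$ be the closure of the set of these curves. It is a covering family of dimension $\dim V+r+1=\dim X+r$, and all its members come from graded homomorphisms. By Theorem \ref{general}, it suffices to show that a nonconstant $\gamma\in M$ with $\gamma(0)=o$ is a linearly parametrized ruling.

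The homomorphism $\phi$ of $\gamma$ defines a rational map, hence a morphism, $f:\PP^1\to V$. For $m\gg0$, the greatest common divisor $G_m$ of $\phi(R_m)$ has degree $m(1-\deg f^*H)$. It is divisible by $t$, since $\gamma(0)=o$. So $\deg f^*H=0$, and $f$ is constant, with some value $y$.

Trivialize $H$ at $y$, and normalize $G_m$ so that $\phi(g)=g(y)G_m$ for $g\in R_m$. Then $G_mG_{m'}=G_{m+m'}$ for large $m,m'$. Hence $G_m=L^m$ for a linear form $L$, which is a multiple of $t$. Multiplying by a section of large degree that does not vanish at $y$, we get $\phi(g)=g(y)L^m$ in every degree $m$. This proves the first assertion.

\smallskip

Let $\fa\subseteq\fm_o$. The numbers $\nu(\fa)/A_X(\nu)$ have supremum $1/\lct_o(X;\fa)$, and orders along rulings are integers or $\infty$. So the first assertion gives a ruling with $\ord_\ell(\fa)\ge r/\lct_o(X;\fa)$. For the other inequality, the valuation defined by the grading has log discrepancy $r$, and its value on $\fa$ is the order along a general ruling.
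\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
For $n\ge2$, part (1) is Theorem \ref{main} for $V=\PP^{n-1}$, and the case $n=1$ is trivial.

The inequality $\lct_0(\fa)\ge n/\max_\ell\ord_\ell(\fa)$ extends to analytic ideals. Indeed, $\fa+\fm_0^i$ is algebraic, and its threshold tends to that of $\fa$.

Let $\mathcal J_m$ be the multiplier ideal of $m\varphi$. By Demailly approximation \cite[Theorem 4.2]{DK01}, we have
$$\varphi\le\tfrac1m\log|\mathcal J_m|+O(1),\qquad m\,\lct_0(\mathcal J_m)\to c_0(\varphi).$$
The first inequality shows that $\varphi|_\ell$ has Lelong number at least $\ord_\ell(\mathcal J_m)/m$. Applying (1) to $\mathcal J_m$ and letting $m\to\infty$ gives (2).
\end{proof}

\subsection{Proof of the global statements}

\begin{proof}[Proof of Theorem \ref{global}]
Let $n=\dim V$, and let $\nu=\ord_E$ have center $Z$. Choose a linear form $x_0$ that does not vanish on $Z$, and put $X=V\setminus(x_0=0)$.

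Let $M$ be the closure of the set of maps $\e\mapsto x+\e\xi$ that parametrize lines of $\cH$ in $X$. A general line of $\cH$ is free, so $\dim\cH=n+r-3$. Hence $M$ is a covering family of dimension $n+r-1$. Its nonconstant members parametrize lines of $\cH$.

For $s\in H^0(V,mH)$, the polynomial $\ev^*(s/x_0^m)$ has degree at most $m$. So, for every lift $w$, Proposition \ref{move} gives
\begin{equation}\label{compare}
A_V(u)\le A_V(\nu)-q(w)\,a,\qquad\nu(s)\le u(s)+ma.
\end{equation}

\smallskip

\noindent\textbf{Proof of (1).} Let $A_V(\nu)\le\nu(D)$, and take a lift with $q(w)=r-1$. If $a=0$, then $\gamma_0$ lies in $Z$. If $a>0$, then \eqref{compare} gives
$$A_V(u)-u(D)\le A_V(\nu)-\nu(D)-(r-1-c)a<0.$$
So $u$ is nontrivial, and its center lies in $\Nklt(V,D)$.

In both cases, $\gamma_0$ is a line of $\cH$ through the generic point of $Z$ that lies in $\Nklt(V,D)$. The union of the lines of $\cH$ contained in $\Nklt(V,D)$ is closed, so it contains $Z$. Since $\Nklt(V,D)$ is the union of such centers $Z$, this proves (1).

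\smallskip

\noindent\textbf{Proof of (2).} Let $\nu$ compute $\delta=\delta(V;H)$, and again take $q(w)=r-1$. By \eqref{compare}, we have $S(\nu)\le S(u)+a$. Hence
$$0\le A_V(u)-\delta S(u)\le-(r-1-\delta)a.$$
Thus $a=0$, and $\gamma_0$ is a line in $Z$ through its generic point. We conclude as in (1).

\smallskip

\noindent\textbf{Proof of (3).} A hyperplane section shows that $\alpha(V;H)\le1$. Suppose that some $0\le D\sim_\Q H$ has $\lct(V;D)=c<1$, and let $\nu$ compute this threshold.

Let $\cU$ be the universal line over $\cH$. The map $\cU\to V$ is equidimensional and $V$ is normal, so the map is universally open \cite[14.4.4]{EGA}. In particular, every component of the preimage of $Z$ dominates $Z$. By chain connectedness, some line of $\cH$ meets $Z$ without lying in it. Hence there is such a line through the generic point of $Z$.

This line gives a point in the closed fiber of $\cU\times_V\Spec\cO_{\tilde\nu}$. By universal openness, the point lies in the closure of the generic fiber. Normalize that closure, and choose a component of the closed fiber whose image contains the point. We obtain a maximal valuation $w'$ of $k(\cU)(\pi)$ that extends $\tilde\nu$, and whose reduced line does not lie in $Z$.

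Choose a direction vector $\xi_0$ of the generic pointed line whose coordinates have least $w'$-value $0$. Writing $\xi=\theta\xi_0$, we get $F=k(\cU)(\pi)(\theta)$ and $g_l^{(j)}=b_{l,j}\theta^j$. Let $w$ be the Gauss extension of $w'$ with
$$w(\theta)=\max_{l,\ j\ge1}\frac{\nu(g_l)-w'(b_{l,j})}{j}.$$
Then $w$ is a lift. An index attaining the maximum gives a residue $\bar\tau_{l,j}$ that is transcendental over $\kappa(w')$, so $q(w)\ge1$.

The curve $\gamma_0$ parametrizes the reduced line of $w'$, which does not lie in $Z$. So $a>0$, and \eqref{compare} gives
$$A_V(u)-c\,u(D)\le-(1-c)a<0.$$
This contradicts the log canonicity of $(V,cD)$.
\end{proof}

\section{Questions}\label{4}

We first show that the constants are sharp and that two natural extensions fail.

\begin{example}
Let $f=f_1+\dots+f_n$, where $f_j$ is a general form of degree $j$ in $n$ variables. Then $(f=0)$ is smooth at $0$, so $\lct_0(f)=1$. The $f_j$ have no common nontrivial zero, so $f$ has order at most $n$ on every line through $0$. Thus equality holds in Corollary \ref{smooth}(1).

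Next, let $Y\subset\PP^n$ be the cone over a smooth hypersurface of degree $m>n$, and put $D=\frac nmY$. Then $D$ has degree $n=r-1$, and its non-klt locus is the vertex alone. So the strict inequality in Theorem \ref{global}(1) is needed.
\end{example}

\begin{example}\label{weighted}
Give $X=\A^2$ the Reeb vector $\xi=(2,3)$, so that $A_X(\mathrm{wt}_\xi)=5$. The function $x+y$ has threshold $1$. On every orbit $\e\mapsto(\e^2x_0,\e^3y_0)$ with $(x_0,y_0)\ne0$, it has order at most $3$. So Theorem \ref{main} does not extend to all log Fano cones, with $A_X(\mathrm{wt}_\xi)$ in place of $r$.
\end{example}

\begin{example}
Corollary \ref{smooth}(1) says that some line has $\lct_0(\fa|_\ell)\le\frac1n\lct_0(\fa)$. There need not be a plane $L$ with $\lct_0(\fa|_L)\le\frac2n\lct_0(\fa)$.

Let $f$ be a general polynomial of large degree with $f(0)=0$, so that $\lct_0(f)=1$. The planes through $0$ form a family of dimension $2n-4$. Having multiplicity at least $m$ on a given plane imposes $\binom{m+1}2-1$ conditions on $f$. So $f|_L$ has multiplicity at most $2\sqrt n$ for every $L$. Hence $\lct_0(f|_L)\ge1/(2\sqrt n)$, which exceeds $2/n$ for $n>16$.
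\end{example}

In Theorem \ref{global}(3), equidimensionality is used only to find a lift whose line leaves the center. This suggests the first question.

\begin{question}
Let $V\subseteq\PP^N$ be a Fano manifold of Picard number one that is covered by lines. Is $\alpha(V;H)=1$ without any assumption on the evaluation map?
\end{question}

Theorem \ref{global}(2) says nothing in the range $r-1\le\delta(V;H)<r$, which is the one that matters most for K-stability.

\begin{question}
Let $V$ be a K-unstable Fano manifold that is covered by lines. Is the center of every minimizer of $\delta(V)$ a union of lines?
\end{question}

\end{document}
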